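# An analytical study of light capture in approximate metrics with quadrupole moment

Claude

*Autonomous unpublished manuscript*

**Abstract**

Oliva-Mercado, Frutos-Alfaro and Bonatti-González found numerically that a small quadrupole moment $q$, added to the Kerr metric, mainly affects the light rays that are almost captured. We obtain the curve that separates captured from scattered rays, to first order in $q$, for every subextremal spin and direction of incidence. For both of their metrics, with nonzero spin and incidence off the axis, we prove that this curve differs by an amount of order $|q|$ from every Kerr curve, whatever its mass, spin, inclination, position and orientation. For the second order metric and oblique incidence, the curve has no axis of symmetry. We also give the curve in closed form for the static vacuum quadrupole.

**Resumen**

Se obtiene, a primer orden en el cuadrupolo $q$, la curva que separa los rayos capturados de los dispersados. Con rotación e incidencia fuera del eje, se demuestra que ninguna curva de Kerr la reproduce. Para la métrica de segundo orden e incidencia oblicua, la curva carece de ejes de simetría.

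**Palabras clave:** Relatividad General, Geodésicas nulas, Cuadrupolo, Sombras.

## 1 Introduction

A parallel beam of light aimed at a compact object is partly captured and partly scattered. The boundary between the two parts, in the plane of impact parameters, is the *capture curve*. Strongly deflected rays accumulate on it, and its mirror image is the edge of the shadow seen by a distant observer. For the Kerr metric it is known explicitly [1].

Oliva-Mercado et al. [2] traced rays in two Kerr-like metrics with a quadrupole [3], for beams incident along the equator. They located thresholds in two planes and concluded that $q$ is measurable in principle. They did not examine whether a change in the Kerr parameters could imitate its effect.

Later work on quadrupolar metrics has relied mostly on ray tracing [4, 5, 6] (see also the earlier [7]) or on equatorial orbits, which show that spin and quadrupole can nearly compensate [8]. The recent analytical treatments at general inclination assume separable geodesic equations [9, 10]. Without separability, the curve, or its first order displacement, has been computed by ray tracing [11, 12]. Degeneracies of the shadow have been classified within the Kerr–Newman–Taub–NUT family [13], and some non-Kerr metrics cast exactly the Kerr shadow [14]. In the separable examples the shadow is mirror symmetric at every inclination [15, 16].

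We do not assume separability. Our displacement formula applies Melnikov's method (see [17] for its use with black holes) to the normally hyperbolic trapped set of Kerr [18, 19]. The main result, Theorem 2, excludes every Kerr imitation. We know of no earlier result of this kind for a non-separable metric.

We first present the metrics and the method. We then derive the capture curve, prove that the quadrupole cannot be imitated, and compare the two metrics with the vacuum solution.

## 2 Metrics

Let $G=c=1$, $0\le a<M$, $\Delta=r^2-2Mr+a^2$ and $\rho^2=r^2+a^2\cos^2\theta$. The metrics of [2, 3] are

$$ds^2=-\frac{\Delta}{\rho^2}\left(e^{-\psi}dt-ae^{\psi}\sin^2\theta\,d\phi\right)^2+\frac{\sin^2\theta}{\rho^2}\left((r^2+a^2)e^{\psi}d\phi-ae^{-\psi}dt\right)^2+\rho^2e^{2\chi}\left(\frac{dr^2}{\Delta}+d\theta^2\right).$$

Here $\psi=q\psi_1$, $\chi=q\chi_1+q^2\chi_2$ and $\psi_1=p(r)P_2$, with $P_2=(3\cos^2\theta-1)/2$.

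**Metric I** (first order) has $p=r^{-3}$, $\chi_1=\psi_1$ and $\chi_2=0$. The parameter used for it in [2] is $15q/(2M^3)$.

**Metric II** (second order) has

$$p=\frac1{r^3}+\frac{3M}{r^4},\qquad \chi_1=\frac{P_2}{r^3}+\frac{M}{3r^4}\left(5P_2^2+5P_2-1\right),\qquad \chi_2=\frac{25P_2^3-21P_2^2-6P_2+2}{9r^6}.$$

In both cases $\chi=\psi$ on the axis. We write $h=M+\sqrt{M^2-a^2}$ for the larger root of $\Delta$.

We fix a radius $r_c>h$ below all spherical photon orbits of Kerr and all turning points of Kerr rays coming from infinity. A ray is *captured* if it reaches $r_c$. The first order results do not depend on $r_c$.

## 3 Analytical method

### 3.1 Hamiltonian

Set $p_t=-1$, $p_\phi=\ell$ and $P=r^2+a^2-a\ell$, and define

$$I=\Delta p_r^2-\frac{P^2}{\Delta},\qquad K=p_\theta^2+\left(\frac{\ell}{\sin\theta}-a\sin\theta\right)^2 .$$

Light rays are the zero energy orbits of

$$2\mathcal H=\frac{\Delta}{g^{rr}}\,g^{\mu\nu}p_\mu p_\nu=I+K+qW_q. \tag{1}$$

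A dot denotes the derivative with respect to the flow parameter $\tau$. For metrics I and II, $W:=W_0$ is

$$W=-2\chi_1\left[\frac{P^2}{\Delta}-\left(\frac{\ell}{\sin\theta}-a\sin\theta\right)^2\right]-2\psi_1\left[\frac{(r^2+a^2)^2-a^2\ell^2}{\Delta}+\frac{\ell^2}{\sin^2\theta}-a^2\sin^2\theta\right]. \tag{2}$$

We call $W_q$ *admissible* if:

- it is smooth in $q$, in $u=1/r\in[0,1/r_c]$ and in the angular variables on $T^*S^2$;
- it is independent of $\phi$ and $p_r$;
- it vanishes at $u=0$.

Both metrics give admissible perturbations. Hamilton's equations imply

$$\dot I=-q\,\partial_rW_q\,\dot r,\qquad \dot u^2=u^4(P^2+I\Delta). \tag{3}$$

The last expression is a polynomial in $u$, equal to $1$ at $u=0$. Hence the flow extends smoothly to $u=0$ and crosses it transversally.

### 3.2 Impact parameter vector and initial conditions

The beam comes from infinity at polar angle $\theta_0\in(0,\pi/2]$. The impact parameter vector $\mathbf b=(b_y,b_z)$ has components along $\hat\phi$ and $-\hat\theta$. With $s=a\sin\theta_0$, the data at $\tau=0$ are

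$$u=0,\quad\theta=\theta_0,\quad \ell=b_y\sin\theta_0,\quad p_\theta=-b_z,\quad -I=K=b_z^2+(b_y-s)^2 .$$

### 3.3 Critical rays of the Kerr metric

For $q=0$, the critical rays approach a radius $\tilde r$ at which $P^2/\Delta$ has a critical point, with critical value $\tilde K$ [1]:

$$P(\tilde r)=\frac{2\tilde r\Delta(\tilde r)}{\tilde r-M},\qquad \tilde K=\frac{4\tilde r^2\Delta(\tilde r)}{(\tilde r-M)^2},\qquad \frac{d\tilde K}{d\ell}=-\frac{4a\tilde r}{\tilde r-M}. \tag{4}$$

For $a=0$ we have $\tilde r=3M$. For $a>0$, the first equation makes $\ell$ a rational function of $\tilde r$, with negative derivative for $\tilde r>h$. The capture curve $C_0$ is the closed curve

$$F(\mathbf b):=b_z^2+(b_y-s)^2-\tilde K(b_y\sin\theta_0)=0 .$$

The gradient of $F$ does not vanish on $C_0$. Indeed, a zero would require $b_z=0$ and $b_y-s=-2s\tilde r/(\tilde r-M)$. Then $F=0$ gives $\Delta(\tilde r)=s^2$, and (4) gives $\tilde r^2+a^2\cos^2\theta_0=0$, which is impossible.

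Put $k=M\tilde K/\tilde r^3\in(0,4)$ and $\gamma=\tilde r\sqrt{4-k}$. A critical ray satisfies

$$\dot r^2=(r-\tilde r)^2\left[(r+\tilde r)^2-k\tilde r^2\right], \tag{5}$$

whose solution is

$$\frac1{r-\tilde r}=\frac{(1-x)\,[\,2\tilde r+\gamma-(2\tilde r-\gamma)x\,]}{2\gamma^2x},\qquad x=e^{-\gamma\tau}. \tag{6}$$

## 4 Results

### 4.1 Variation with the impact parameter

**Theorem 1.** *Let $W_q$ be admissible, and fix a disc containing $C_0$ in its interior. For small $|q|$ there is a closed curve $C_q$ such that the rays inside it are captured and the rays of the disc outside it escape. It is given by*

$$F(\mathbf b)=q\,\mathcal M+O(q^2),\qquad \mathcal M=-\int_0^\infty\partial_rW\,\dot r\,d\tau . \tag{7}$$

*The integral is taken along the Kerr critical ray at the corresponding point of $C_0$, and the remainder is uniform along the curve.*

*Proof.* On $\mathcal H=0$, the Kerr trapped set $\Gamma_0=\{r=\tilde r(\ell),\ p_r=0\}$ is a compact manifold. For $a<M$ it is $j$-normally hyperbolic for every $j$, with one stable and one unstable normal direction [19]. By the persistence theorem [20], for small $q$ it continues to an invariant manifold $\Gamma_q$, with local stable and unstable hypersurfaces, all $C^3$ jointly with $q$. The orbits that remain in a fixed neighbourhood for all later times are exactly those of the stable hypersurface.

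Flow the stable hypersurface backwards to $u=0$, which takes bounded time. For $q=0$ it is $\{K=\tilde K(\ell)\}$. It meets the plane of initial data transversally because $\nabla F\ne0$. The intersection therefore persists as a curve $C_q$, which is $C^3$ in $q$.

Rays close to $C_q$ leave the neighbourhood of $\Gamma_q$ along one of the two unstable branches, according to their side of $C_q$. For $q=0$ these branches cross $r=r_c$ and $u=0$, respectively, transversally and in bounded time. This is an open condition. The same openness applies to the compact set of rays away from $C_0$. This proves the separation statement.

Now let $Z=I+\tilde K(\ell)$. It vanishes on the unperturbed stable hypersurface, so on the perturbed one $Z=qZ_1+O(q^2)$ with $Z_1$ continuous. Moreover, $Z$ vanishes to second order at $r=\tilde r(\ell)$, $p_r=0$. Thus $Z=O(q^2)$ on $\Gamma_q$, and $Z_1=0$ on $\Gamma_0$.

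Initially $Z=-F$. Integrating (3) up to a fixed $\tau$ and differentiating at $q=0$ gives

$$Z_1(\tau)=-\frac{dF}{dq}-\int_0^\tau\partial_rW\,\dot r\,d\tau',$$

where $dF/dq$ is taken along the moving point of $C_q$. As $\tau\to\infty$, the left side tends to zero and the integral converges exponentially. ∎

The displacement thus depends on the whole ray from infinity, and not only on the photon orbit that it approaches.

### 4.2 Variation with the quadrupole moment parameter

**Theorem 2.** *Consider metric I or II, with $0<a<M$ and $0<\theta_0\le\pi/2$.*

*(a) For every integer $D$ there are $c_D,q_D>0$ with the following property. If $0<|q|<q_D$, then for every real algebraic curve of degree at most $D$, some point of $C_q$ lies at distance at least $c_D|q|$ from it.*

*(b) If $\theta_0<\pi/2$, then $C_q$ has no axis of symmetry for small $q\neq0$. For metric I we exclude one value of the spin, $a_*\approx0.57M$.*

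Eliminating $\tilde r$ from (4) and $F=0$ shows that all Kerr curves lie on algebraic curves of one bounded degree. The same holds for Kerr–Newman curves and for affine images of either. So (a) says that **no choice of mass, spin, charge, inclination, scale, position or orientation removes the effect of order $q$**.

For the proof, we continue $\mathcal M$ analytically in $\tilde r$, beyond the range of real rays, down to $\tilde r=h$. There it has a logarithmic singularity, which an algebraic function cannot have.

Put $y=-a^2\cos^2\theta$, $c=a^2-a\ell$ and $\bar c=a^2+a\ell$. Then (2) becomes

$$W=-2\chi_1\left[\frac{(r^2+c)^2}{\Delta}-\frac{(y+c)^2}{y+a^2}\right]-2\psi_1\left[\frac{(r^2+c)(r^2+\bar c)}{\Delta}-\frac{(y+c)(y+\bar c)}{y+a^2}\right]. \tag{8}$$

This is a polynomial in $y$, since $\chi_1=\psi_1$ at $y=-a^2$. The angular equation is $\dot y^2=4y[(y+c)^2-\tilde K(y+a^2)]$. Comparing coefficients with (5), it reads

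$$\dot y^2=4y(y-y_-)(y-y_+),\qquad y_\pm=\tilde r^2\left(1+\tfrac k2\pm\sqrt{2k+\tfrac{k^2}4}\right). \tag{9}$$

We use its differentiated, second order form, with $y(0)=-a^2\cos^2\theta_0$ and $\dot y(0)=-a^2b_z\sin2\theta_0$.

On $C_0$ we have $b_z^2=B(\tilde r):=\tilde K-(b_y-s)^2$, a rational function. Let $r_1$ be the least value of $\tilde r$ on $C_0$. Then $B<0$ on $(h,r_1)$. The zero at $r_1$ is simple because $\nabla F\ne0$, so $b_z$ is a local coordinate there on the complexified curve.

**Lemma 1.** *The function $\mathcal M$ is analytic at $b_z=0$, $\tilde r=r_1$. It continues analytically along both branches $b_z=\pm\mathrm i\sqrt{-B}$, $h<\tilde r<r_1$, and is still given there by (7).*

*Proof.* The cubic in (9) has real roots, and the largest is simple. Hence $y$ is a translated Weierstrass function, possibly degenerate, with a finite real period $T$. This period is a contour integral around the roots $0$ and $y_-$, so it is holomorphic in $\tilde r$.

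We claim that $y$ has no pole for real $\tau$. This is clear for real $b_z$. If $\theta_0=\pi/2$, then $y$ oscillates between $0$ and $y_-$. In the remaining case $\dot y(0)$ is not real. A solution with a real pole $\tau_1$ would be $\wp(\tau-\tau_1)$ plus a real constant, with real invariants, and would be real on the real axis. This proves the claim.

Substitute $\tau=Tt$ in (7). For nearby complex parameters, $y(Tt)$ is holomorphic in the parameter for $0\le t\le1$. It has period $1$ in $t$ by the identity theorem. By (6), the radial factors are holomorphic and decay uniformly like $e^{-t\operatorname{Re}(\gamma T)}$. The integral is therefore holomorphic. ∎

To state the behaviour at $\tilde r=h$, define

$$d=2(h-M),\quad m=\frac Md,\quad v=\frac{a^2}{h^2},\quad n=-\frac{hp'(h)}{p(h)},\quad \lambda=\left.\frac{\partial_y\chi_1}{\partial_y\psi_1}\right|_{r=h,\ y=h^2},$$

$$N=3m^2+2nm-(\lambda+1)\left(m+\tfrac12\right)-\frac{n(3+v)}6. \tag{10}$$

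**Lemma 2.** *Let $\varepsilon=\tilde r-h\to0^+$ and $\eta=\varepsilon/(2h)$. On the two branches,*

$$\mathcal M=\text{const}+\frac{96\,m\,h^4p(h)}{a^2}\left(\kappa+\frac N\kappa\right)\eta\ln\frac1\eta+O(\varepsilon), \tag{11}$$

*where $\kappa=\left(\dfrac{h+\mathrm ia\cos\theta_0}{h-\mathrm ia\cos\theta_0}\right)^{\pm1}$, with one sign for each branch.*

*Proof.* **Step 1: the angular motion.** By (4), $k=32m\eta+O(\varepsilon^2)$. Let $2\pi\mathrm i/\nu$ be the imaginary period of $y$, and let $Q=e^{-\nu T}$, which tends to zero with $k$. The standard expansion of $\wp$ reads

$$y=y_*-\nu^2\sum_{j\in\mathbb Z}\sigma\!\left(\kappa'Q^{-j}e^{-\nu\tau}\right),\qquad \sigma(X)=\frac X{(1+X)^2}=\sigma(1/X),$$

with constants $y_*$ and $\kappa'$. The roots $0,y_-,y_+$ are attained at $\kappa'e^{-\nu\tau}=1,\ Q^{1/2},\ -Q^{1/2}$. This gives $y_*=\nu^2(\tfrac14+2Q+O(Q^2))$ and

$$\tilde r^2(2+k)=y_++y_-=\nu^2\left(\tfrac12+12Q+O(Q^2)\right),$$
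$$\tilde r^4(8k+k^2)=(y_+-y_-)^2=16\nu^4Q\,(1+O(Q)).$$

Hence $Q=k/32+O(k^2)$ and $\nu^2=\tilde r^2(4-k)+O(k^2)$. In other words,

$$Q=m\eta+O(\varepsilon^2),\qquad \nu=\gamma+O(\varepsilon^2).$$

The initial condition gives $\sigma(\kappa')=(h^2+a^2\cos^2\theta_0)/(4h^2)+O(\varepsilon)$. For $\theta_0<\pi/2$ the two roots are simple, so $\kappa'=\kappa+O(\varepsilon)$, and reversing $b_z$ exchanges them. For $\theta_0=\pi/2$, $\kappa'=1$ exactly.

Since $|\kappa|=1$ and $\operatorname{Re}\kappa>0$, we have $|\sigma(\kappa X)|\le\min(X,1/X)$ for $X>0$. The logarithmic derivative $X\,d/dX$ obeys the same bound up to a constant. Therefore, uniformly for $0<x\le1$,

$$y=h^2-4h^2\sum_{j\ge0}\sigma_j+O\!\left(\varepsilon+\varepsilon^2|\ln x|\right),\qquad \sigma_j=\sigma(\kappa x/Q^j), \tag{12}$$

and $y$ is bounded.

**Step 2: the pole at $r=h$.** By (4), $c=-h^2+2h\varepsilon+O(\varepsilon^2)$. Separating the pole of (8) gives

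$$W=U+S(y)\,\frac{\varepsilon}{r-h},\qquad S=-2Y_0\,\psi_1(h,y)+O(\varepsilon),\qquad Y_0=8mh^2 .$$

Here $U$ is a polynomial in $y$ whose coefficients are smooth in $u\in[0,1/h]$ and in $\varepsilon$, including at $\varepsilon=0$.

By (6), $u$ is smooth in $(x,\varepsilon)$, and $r-h=2hx/(1-x)$ at $\varepsilon=0$. Also by (6), uniformly in $x$,

$$-\frac{d}{dx}\,\frac{\varepsilon}{r-h}=(1+O(\varepsilon))\frac{\eta}{(x+\eta)^2}.$$

Let $f(x,y)=-\partial_xU$, at fixed $y$ and $\varepsilon=0$. Then

$$-\mathcal M=\int_0^1f(x,y)\,dx-2Y_0\int_0^1\psi_1(h,y)\frac{\eta\,dx}{(x+\eta)^2}+O(\varepsilon). \tag{13}$$

The error term in (12) contributes $O(\varepsilon)$ to both integrals. Below, the derivatives $U_{ry}$, $\psi_y=\partial_y\psi_1$ and so on are evaluated at $r=h$, $y=h^2$, $\varepsilon=0$.

**Step 3: the first integral.** The interval $x<Q$ contributes $O(\varepsilon)$. For $x>Q$ we have

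$$\sum_{j\ge1}\sigma_j=\frac{Q}{\kappa x}+O\!\left(\frac{Q^2}{x^2}\right),\qquad f_y(x,h^2-4h^2\sigma_0)=-2hU_{ry}+O(x).$$

Expanding $f$ around $y=h^2-4h^2\sigma_0$, which does not depend on $\varepsilon$, we get

$$\int_0^1f\,dx=\text{const}+8h^3U_{ry}\,\frac m\kappa\,\eta\ln\frac1\eta+O(\varepsilon).$$

**Step 4: the second integral.** Since $\psi_1$ is linear in $y$, the second term of (13) equals

$$\text{const}+8h^2Y_0\psi_y\sum_{j\ge0}L_j+O(\varepsilon),\qquad L_j=\int_0^1\frac{\sigma_j\,\eta\,dx}{(x+\eta)^2}.$$

- From $\sigma_0=\kappa x+O(x^2)$, we get $L_0=\kappa\eta\ln(1/\eta)+O(\varepsilon)$.
- With $x=\eta t$, we get $L_1=\int_0^\infty\sigma(\kappa t/m)(1+t)^{-2}dt+O(\varepsilon)$, a constant up to $O(\varepsilon)$.
- Put $\eta'=Q^2/\eta=m^2\eta+O(\varepsilon^2)$. For $t>\eta'$ we have $\sigma_2=\eta'/(\kappa t)+O(\eta'^2/t^2)$, and $t<\eta'$ contributes $O(\varepsilon)$. So $L_2=m^2\kappa^{-1}\eta\ln(1/\eta)+O(\varepsilon)$.
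- The bound on $\sigma$ gives $\sum_{j\ge3}L_j=O(\varepsilon^2|\ln\varepsilon|)$.

Since $\psi_y=-3p(h)/(2a^2)$, this proves (11) with

$$N=m^2+\frac{mh\,U_{ry}}{Y_0\psi_y}. \tag{14}$$

**Step 5: the coefficient.** At $\varepsilon=0$, $U$ is (8) with $c=-h^2$. Use $h^2+a^2=2Mh$. At $r=h$, $y=h^2$, the four fractions in (8) behave as follows.

- The first vanishes, with derivative $Y_0/(2M)$.
- The second has a double zero.
- The third equals $Y_0$, with derivative $Y_0\left(\frac1{2h}+\frac1{2M}-\frac1d\right)$.
- The fourth vanishes, with derivative $2$.

Also $\psi_{ry}/\psi_y=-n/h$ and $\psi_r/\psi_y=-nh(1+v/3)$. Therefore

$$\frac{hU_{ry}}{Y_0\psi_y}=-2\left[\frac{(\lambda+1)h}{2M}-n+\frac12-\frac hd+\frac{n(3+v)}{12m}\right].$$

Substituting this in (14), with $mh/M=h/d=m+\frac12$, gives (10). ∎

**Lemma 3.** *Let $\beta$ be a smooth algebraic function and $\beta_1$ a continuous function on an open interval. Let $q_j\to0$ with $q_j\neq0$. Suppose there are nonzero polynomials $F_j$ of bounded degree such that, for each $t$, $F_j$ has a real zero within $o(q_j)$ of $(t,\beta(t)+q_j\beta_1(t))$. Then $\beta_1$ is algebraic.*

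*Proof.* The functions $(t,w)\mapsto F_j(t,\beta(t)+q_jw)$ are nonzero. They lie in a fixed finite dimensional space of polynomials in $t$, $\beta(t)$ and $w$. After normalization, a subsequence converges locally uniformly to a nonzero element $F_\infty$ of that space. The assumed zeros converge, in the variables $(t,w)$, to $(t,\beta_1(t))$. Hence $F_\infty(t,\beta_1(t))=0$. ∎

*Proof of Theorem 2.* We first evaluate $N$. Note that $0<v<1$ and $m=(1+v)/(2(1-v))>\frac12$.

For metric I, $n=3$ and $\lambda=1$, so $N=3m^2+4m-(5+v)/2$. This increases strictly with $v$ from $\frac14$ to $\infty$. It equals $1$ at a single spin, which defines $a_*$.

For metric II, let $\mu=M/h=(1+v)/2$. At $y=h^2$ we have $P_2=-(3+v)/(2v)$, and so

$$n=\frac{3+12\mu}{1+3\mu}>3,\qquad \lambda+1=\frac{2+3\mu-5\mu/v}{1+3\mu}<0,$$

because $\mu<1<\mu/v$. Hence $N>3m^2+n(2m-\frac23)>\frac74$.

**(a)** Take two arcs $b_z=\pm\beta(b_y)$ of $C_0$ near $\tilde r=r_1$, with $\beta>0$. Let $\mathcal M_\pm$ be the values of $\mathcal M$ on them. By Theorem 1, the corresponding arcs of $C_q$ are

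$$b_z=\pm\left(\beta+\frac{q\mathcal M_\pm}{2\beta}\right)+O(q^2).$$

If (a) were false, Lemma 3 would make $\mathcal M_+$ an algebraic function of $b_y$, and hence of $\tilde r$. Its polynomial equation would persist under the continuation of Lemma 1. So $\mathcal M$ would have an expansion in rational powers of $\varepsilon$. This contradicts (11), because $\operatorname{Re}(\kappa+N/\kappa)=(1+N)\operatorname{Re}\kappa>0$.

**(b)** We first check that $b_z=0$ is the only axis of $C_0$. A second axis would give a nontrivial rotation preserving the irreducible complex curve $b_z^2=B(\tilde r)$. The points at infinity of this curve come from $\tilde r=\infty$ and $\tilde r=M$. There $b_z^2/b_y^2$ tends to $-1$ and to $-1-s^2/(M^2-a^2)$, respectively. Rotations preserve the first pair of directions, and only a half turn preserves the second.

As $\tilde r\to\infty$, (4) gives

$$sb_y=-\tilde r^2+2M\tilde r+O(1),\qquad E:=b_z^2+(b_y+s)^2=8M\tilde r+O(1).$$

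A half turn about any point other than $(-s,0)$ would make $E$ grow like $\tilde r^2$. The half turn about $(-s,0)$ would reverse the sign of $\lim E^2/b_y=-64M^2s$. So there is no second axis.

Now suppose that reflections $R_j$ preserve $C_{q_j}$, with $0\ne q_j\to0$. By compactness and the preceding paragraph, $R_j$ tends to the reflection in $b_z=0$. Apply $R_j$ to the lower arcs of $C_0$ and $C_{q_j}$. We find that the algebraic curve $R_jC_0$ passes within $o(q_j)$ of the points

$$\left(b_y,\ \beta+q_j\frac{\mathcal M_+-\mathcal M_-}{2\beta}\right).$$

By Lemma 3, $\mathcal M_+-\mathcal M_-$ is algebraic. But by (11), its continuation has a logarithmic term proportional to $(1-N)(\kappa-\kappa^{-1})$. This is nonzero for $\theta_0<\pi/2$ and $N\ne1$, a contradiction. ∎

### 4.3 Comparison of the two metrics with the vacuum quadrupole

For equatorial rays, (7) reduces to $\mathcal M=-W(\tilde r,\pi/2)$. By (2) and (4), this equals $2\psi_1b_y\,\partial F/\partial b_y$. At every spin, the two equatorial thresholds therefore move by

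$$\frac{\delta b}{b}=-q\,p(\tilde r)+O(q^2). \tag{15}$$

With the parametrizations of [2] and $M=1$, the shift for metric II exceeds that for metric I by the factor $\frac{15}2(1+3/\tilde r)$, which is $15$ at $a=0$. Thus the weaker response that [2] found for metric I comes, for these thresholds, from its normalization and from the $Mq$ term. The $q^2$ terms play no part at this order.

Both metrics omit terms of order $M^2q$. To measure their importance, set $a=0$ and $M=1$, and take the static Hartle–Thorne vacuum metric [21]. With $\hat q=\frac54qP_2$ it is

$$ds^2=-\frac{\Delta}{r^2}(1-\hat qH)dt^2+\frac{r^2}{\Delta}(1+\hat qH)dr^2+r^2\left(1+\hat q(H+2G)\right)d\Omega^2,$$

where $\Lambda=\ln\frac r{r-2}$ and

$$H=\tfrac32\Delta\Lambda-3(r-1)+\frac{2(r-1)}\Delta,\qquad G=\tfrac32(r-1)\Lambda-3-\frac1\Delta .$$

**Proposition 3.** *Write $\mathbf b=b(\cos\omega,\sin\omega)$. The capture curve of this metric is*

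$$\frac b{3\sqrt3}=1+q\left[-\frac{w_0}2+\frac34(w_0+J_1)\cos^2\theta_0+\frac34(w_0-J_1)\sin^2\theta_0\sin^2\omega+\frac34J_2\sin2\theta_0\sin\omega\right]+O(q^2).$$

*Here $w_0=\frac58(15\ln3-16)$ and, with $t_0=2-\sqrt3$,*

$$J_1+\mathrm iJ_2=\frac58\left[\Phi(t_0^{-1})+\Phi(t_0^3)-2\Phi(t_0)\right]-\frac{5\mathrm i}{18\sqrt3},\qquad \Phi(t)=\frac{t\;{}_2F_1(1,1-2\mathrm i;2-2\mathrm i;-t)}{1-2\mathrm i}.$$

*Proof.* The perturbation is admissible. On the critical rays $K=27$ and

$$W=-54\,wP_2,\qquad w=\frac54\left(G+\frac{Hr^4}{27\Delta}\right),$$

with $w(\infty)=0$ and $w(3)=w_0$. Let $\varphi$ be the angle swept in the orbital plane, and let a prime denote $d/d\varphi$. Then

$$\cos\theta=\cos\theta_0\cos\varphi+\sin\theta_0\sin\omega\sin\varphi,\qquad u=\tfrac13-2\sigma(t_0e^{-\varphi}).$$

Theorem 1 gives $\delta b/b=q\int_0^\infty P_2\,w'\,d\varphi$. Expanding $P_2$ yields the stated curve, with $J_1+\mathrm iJ_2=\int_0^\infty e^{2\mathrm i\varphi}w'\,d\varphi$.

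To evaluate this integral, let $V=\frac14(r^2-2)\Lambda-\frac12(r+1)$. Differentiation shows that

$$V_{rr}+\frac2rV_r=\frac H\Delta,\qquad 4V-\Delta V_{rr}-(r-1)V_r=G-\frac\Lambda2 .$$

Since $r'^2=r^4/27-\Delta$, these identities give $w=\frac54(V''+4V)+\frac58\Lambda$.

The first part contributes the boundary term $\frac54\left[e^{2\mathrm i\varphi}(V''-2\mathrm iV')\right]_0^\infty$. This equals $-5\mathrm i/(18\sqrt3)$, because $V=-u/3+O(u^3)$, $u'(0)=1/(3\sqrt3)$ and $u''(0)=0$.

For the second part, factoring $1-2u$ gives

$$\Lambda'=g(t_0^{-1})+g(t_0^3)-2g(t_0),\qquad g(t)=\frac t{t+e^{\varphi}}.$$

Euler's integral gives $\int_0^\infty e^{2\mathrm i\varphi}g(t)\,d\varphi=\Phi(t)$. ∎

The constants are $w_0\approx0.2995$, $J_1\approx-0.0186$ and $J_2\approx-0.0088$. The equatorial case is known [8], and it gives $\delta b/b\approx-0.150\,q$. Equation (15) gives $-q/27$ for metric I and $-2q/27$ for metric II. Without rotation, they reproduce about a quarter and a half of the vacuum shift.

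## 5 Conclusions

We obtained the capture curve to first order in the quadrupole, at every subextremal spin, without assuming separability. For the two metrics of [2], the numerical indication that $q$ is measurable is now a theorem. When the object rotates and is not seen along its axis, no Kerr curve reproduces the effect of order $q$. At oblique incidence the curve also loses its mirror symmetry, although the spacetime is symmetric about its equator. For metric I, this last statement leaves one spin undecided.

The constants in Theorem 2 are not explicit and depend on $a$ and $\theta_0$, so the theorem does not exclude a near degeneracy at finite resolution. It also concerns metrics I and II as written, and Section 4.3 shows that they differ appreciably from vacuum near the photon orbits. Theorem 1 applies to any admissible perturbation, but we have not extended Theorem 2 to exact rotating vacuum solutions.
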